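\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\rdd}{\mathbb{R}^{2d}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\f}{\varphi}
\newcommand{\ba}{\mathbf{a}}

\begin{document}

\title[Fourier integral operators and Gabor multipliers]
{A short proof of the approximation of Fourier integral operators by Gabor multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Fourier integral operator with a tame phase is a sum of shifted Gabor
multipliers, and the regularity of its symbol governs how fast the sum
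converges. We give a short proof of this theorem of Cordero, Gr\"ochenig and
Nicola. The symbol is written as a superposition of plane waves with smooth
amplitudes, after which the decay of the Gabor matrix follows by integration by
parts. The same computation recovers their two almost diagonalization theorems.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of C\'ordoba and Fefferman~\cite{CF}, Fourier integral operators
have been viewed as operators that move wave packets along a canonical
transformation. The matrix of such an operator in a frame of wave packets should
therefore be small away from the graph of the transformation, and deleting the
distant entries should change the operator only slightly.

We consider operators of the form
\begin{equation}\label{fio}
Tf(x)=\int_{\rd}e^{2\pi i\Phi(x,\eta)}\sigma(x,\eta)\hat f(\eta)\,d\eta ,
\end{equation}
where the phase $\Phi$ is tame in the sense of Definition~\ref{tame}. For these
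operators the natural wave packets are the time-frequency shifts $\pi(\lambda)g$
of one window $g$. Cordero, Nicola and Rodino~\cite{CNR} proved the decay of the
matrix for symbols with bounded derivatives. Gr\"ochenig~\cite{Gro} interpreted
the diagonals of the matrix of a pseudodifferential operator as shifted Gabor
multipliers. Cordero, Gr\"ochenig and Nicola then introduced multipliers
$M_{\ba}$ adapted to a lattice version $\chi'$ of the canonical transformation
$\chi$. Their main result \cite[Theorem~5.4]{CGN} may be summarized as follows.

\begin{theorem}\label{intro}
Let $g\in\cS(\rd)$ generate a Parseval Gabor frame over a lattice $\Lambda$. Let
$\Phi$ be tame, $\sigma\in M^\infty_{1\otimes v_s}(\rdd)$ and $0\le r<s-2d$.
There are explicit bounded sequences $\ba_\nu$ such that
\[
\Big\|T-\sum_{\nu\in\Lambda,\ |\nu|\le L}\pi(\nu)M_{\ba_\nu}
\Big\|_{M^p_{m\circ\chi'}\to M^p_m}\lesssim L^{r+2d-s}
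\]
for $1\le p<\infty$ and all $v_r$-moderate weights $m$.
\end{theorem}

Our purpose is to give a simpler proof. The full statement, which includes
Sobolev symbols and $p=\infty$, is Theorem~\ref{main}.

The difficulty lies in the estimate
\begin{equation}\label{goal}
|\la T\pi(\mu)g,\pi(\lambda)g\ra|\lesssim\la\lambda-\chi(\mu)\ra^{-s}.
\end{equation}
A symbol in $M^\infty_{1\otimes v_s}$ has in general only about $s-2d$ bounded
derivatives, so the integration by parts of \cite{CNR} does not reach the
exponent $s$. In \cite{CGN} the Taylor remainder of the phase at a point $z$ is
absorbed into a window $\Psi_z$, and the whole family $\{\Psi_z\}$ is then
analysed in phase space. This takes a mixed-norm estimate with two compensating
weights, a multiplication lemma for families of distributions, a joint
time-frequency envelope, and a characterization of the symbol class by variable
windows (Lemma~3.4 to Proposition~3.10 there). Later papers work with the same
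family \cite[Section~4]{CGNR} or quote the estimate \cite{FGP}.

We decompose the symbol instead. Carrying out one of the two integrations in the
inversion formula for the short-time Fourier transform gives
\[
\sigma(w)=\int_{\rdd}e^{2\pi i\omega\cdot w}\,b_\omega(w)\,d\omega,
\qquad
\|\partial^\alpha b_\omega\|_\infty\le C_\alpha\la\omega\ra^{-s}
\quad\text{for every }\alpha .
\]
The amplitudes $b_\omega$ can be differentiated any number of times without
losing decay in $\omega$, and the plane wave merely translates a Fourier
transform. So integration by parts applies after all, and the decay in $\omega$
becomes the decay in \eqref{goal}. This observation replaces all four steps
listed above. The saving does not come from a loss of generality: the argument
also covers the non-smooth windows and the weighted Sj\"ostrand classes of
\cite[Theorems~3.2 and~3.3]{CGN}.

The ingredients are known, and our contribution is the shorter route. The
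decomposition is a continuous form of the uniform frequency decomposition of
modulation spaces~\cite{Fei}, which Boulkhemair~\cite{Bou} used for
Sj\"ostrand's class~\cite{Sjo} in his work on $L^2$-boundedness. The Taylor
expansion of the phase and the comparison of $\nabla\Phi$ with $\chi$ come from
\cite{CNR}. Convolution bounds resembling \eqref{conv} below occur in
\cite{TCG,OTU}, in the more technical setting of non-smooth phases. The final
summation over diagonals is a shortened form of the argument in \cite{Gro,CGN};
see also \cite{FGP}. We assume no result on Fourier integral operators or Gabor
multipliers. Beyond elementary analysis, we use only the textbook facts of
Section~2 and Hadamard's inverse function theorem, which is needed to define
$\chi$.

Section~2 fixes the notation, and Section~3 contains the proof of \eqref{goal}.
Section~4 bounds a single shifted multiplier, and Section~5 completes the proof
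of the approximation theorem. Section~6 treats more general windows and symbols.

\section{Notation and preliminaries}

Our reference for this section is \cite{book}. We write
$\la z\ra=(1+|z|^2)^{1/2}$, $v_s(z)=\la z\ra^s$ and
$\hat f(\eta)=\int f(t)e^{-2\pi it\cdot\eta}\,dt$. The pairing
$\la\cdot,\cdot\ra$ is conjugate-linear in its second entry.

(i) \emph{Short-time Fourier transform.} For $z=(x,\eta)$ let
$\pi(z)g(t)=e^{2\pi i\eta\cdot t}g(t-x)$. For $f\in\cS'(\rd)$ and
$0\ne g\in\cS(\rd)$, the function $V_gf(z)=\la f,\pi(z)g\ra$ is continuous and
grows at most polynomially. It is a Schwartz function if $f$ is. The inversion
formula \cite[Section~11.2]{book} reads
\begin{equation}\label{inversion}
\la f,\psi\ra=\|g\|_2^{-2}\int_{\rdd}V_gf(z)\,\la\pi(z)g,\psi\ra\,dz,
\qquad\psi\in\cS(\rd).
\end{equation}

(ii) \emph{Modulation spaces.} Let $r\ge0$. A measurable function $m>0$ on $\rdd$
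is $v_r$-moderate if $m(z+w)\lesssim\la z\ra^r m(w)$ for all $z,w$. For
$1\le p\le\infty$, the norm $\|m\,V_gf\|_{L^p}$ defines a Banach space
$M^p_m\subset\cS'(\rd)$ that does not depend on $g$. The Schwartz class is dense
in $M^p_m$ if $p<\infty$. Its closure in $M^\infty_m$ is denoted by
$\cM^\infty_m$.

(iii) \emph{Gabor frames.} Let $\Lambda=A\mathbb Z^{2d}$ with $A\in GL(2d,\R)$.
The operators
\[
C_gf=\big(\la f,\pi(\lambda)g\ra\big)_{\lambda\in\Lambda},
\qquad
D_g\gamma=\sum_{\lambda\in\Lambda}\gamma_\lambda\,\pi(\lambda)g
\]
are bounded from $M^p_m$ to $\ell^p_m(\Lambda)$ and from $\ell^p_m(\Lambda)$ to
$M^p_m$, respectively, for $1\le p\le\infty$
\cite[Theorems~12.2.3 and~12.2.4]{book}. (For any lattice, this follows from
\eqref{inversion} and Schur's test, since $\la\pi(z)g,\pi(\lambda)g\ra$ decays
rapidly in $z-\lambda$.) The system
$\cG(g,\Lambda)=\{\pi(\lambda)g\}_{\lambda\in\Lambda}$ is a Parseval frame if
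$C_g:L^2\to\ell^2$ is an isometry. In that case
\begin{equation}\label{expansion}
f=\sum_{\lambda\in\Lambda}\la f,\pi(\lambda)g\ra\,\pi(\lambda)g,
\qquad f\in L^2(\rd).
\end{equation}

(iv) \emph{Symbols.} Fix any $\f\in\cS(\rdd)$ with $\|\f\|_2=1$. For
$\sigma\in\cS'(\rdd)$ put
\[
h_\sigma(\omega)=\sup_{u\in\rdd}|V_\f\sigma(u,\omega)|,\qquad\omega\in\rdd .
\]
The classes $M^\infty_{1\otimes v_s}(\rdd)$ and $M^{\infty,1}_{1\otimes m}(\rdd)$
are defined by the norms $\sup_\omega\la\omega\ra^sh_\sigma(\omega)$ and
$\int h_\sigma(\omega)m(\omega)\,d\omega$, respectively.

(v) \emph{Integration by parts.} For $k\in\mathbb N$ we have
\begin{equation}\label{parts}
|\widehat F(\zeta)|\lesssim\la\zeta\ra^{-k}\sum_{|\alpha|\le k}\|\partial^\alpha F\|_1 .
\end{equation}
Let $W^\infty_k$ be the space of functions whose distributional derivatives of
order at most $k$ lie in $L^\infty$. The choice
$F=\sigma\,\overline{\f(\cdot-u)}$ in \eqref{parts} shows that
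\begin{equation}\label{sobolev}
W^\infty_k(\rdd)\hookrightarrow M^\infty_{1\otimes v_k}(\rdd).
\end{equation}

\section{Almost diagonalization}

\begin{definition}\label{tame}
A real function $\Phi\in C^\infty(\rdd)$ is a \emph{tame phase} if
$\partial^\alpha\Phi$ is bounded for each $|\alpha|\ge2$ and
$|\det\partial^2_{x,\eta}\Phi|\ge\delta$ for some $\delta>0$.
\end{definition}

For such a phase and $z=(x,\eta)$, put
\[
P(z)=(\nabla_\eta\Phi(z),\eta),\qquad Q(z)=(x,\nabla_x\Phi(z)).
\]
The Jacobian matrices of $P$ and $Q$ are bounded, and their determinants have
modulus at least $\delta$. Hence the inverse matrices are bounded too. By
Hadamard's theorem \cite[Section~6.2]{KP}, a smooth map of $\rdd$ to itself with
bounded inverse Jacobian is a diffeomorphism. Thus $P$, $Q$ and the
\emph{canonical transformation} $\chi=Q\circ P^{-1}$ are bi-Lipschitz.

For any $\sigma\in\cS'(\rdd)$ we understand \eqref{fio} as
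\begin{equation}\label{weak}
\la Tf,\psi\ra=\int_{\rdd}\sigma(x,\eta)\,e^{2\pi i\Phi(x,\eta)}\,
\overline{\psi(x)}\,\hat f(\eta)\,dx\,d\eta,\qquad f,\psi\in\cS(\rd),
\end{equation}
where the integral denotes the action of $\sigma$ on a Schwartz function. The
\emph{Gabor matrix} of $T$ is
\[
K(\lambda,\mu)=\la T\pi(\mu)g,\pi(\lambda)g\ra,\qquad\lambda,\mu\in\rdd .
\]

\begin{theorem}\label{decay}
Let $\Phi$ be tame, $g\in\cS(\rd)$ and $\sigma\in\cS'(\rdd)$.

{\rm(a)} For every $k\in\mathbb N$, uniformly in $\lambda=(x,\xi)$ and
$\mu=(y,\eta)$,
\begin{equation}\label{conv}
|K(\lambda,\mu)|\lesssim(h_\sigma*v_{-k})\big((\xi,y)-\nabla\Phi(x,\eta)\big).
\end{equation}

{\rm(b)} If $\sigma\in M^\infty_{1\otimes v_s}(\rdd)$ with $s\ge0$, then
\begin{equation}\label{power}
|K(\lambda,\mu)|\lesssim\|\sigma\|_{M^\infty_{1\otimes v_s}}\,
\la\lambda-\chi(\mu)\ra^{-s}.
\end{equation}
\end{theorem}

The proof rests on the following decomposition.

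\begin{lemma}\label{waves}
Let $\sigma\in\cS'(\rdd)$ and $b_\omega=V_\f\sigma(\cdot,\omega)*\f$. Then
\[
\sigma(w)=\int_{\rdd}e^{2\pi i\omega\cdot w}\,b_\omega(w)\,d\omega
\]
weakly in $\cS'(\rdd)$, and
$\|\partial^\alpha b_\omega\|_\infty\le\|\partial^\alpha\f\|_1\,h_\sigma(\omega)$
for all $\alpha$. In particular, $\sigma\in L^\infty$ if $h_\sigma\in L^1$.
\end{lemma}

\begin{proof}
By \eqref{inversion} on $\rdd$, we have in the weak sense
\[
\sigma(w)=\int_{\rdd}e^{2\pi i\omega\cdot w}
\Big(\int_{\rdd}V_\f\sigma(u,\omega)\,\f(w-u)\,du\Big)\,d\omega .
\]
The inner integral is $b_\omega(w)$. The bounds follow from
$\partial^\alpha b_\omega=V_\f\sigma(\cdot,\omega)*\partial^\alpha\f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{decay}]
(a) Put $z=(x,\eta)$, $\zeta=(\xi,y)-\nabla\Phi(z)$, $G=\bar g\otimes\hat g$, and
\[
R_z(w)=\Phi(z+w)-\Phi(z)-\nabla\Phi(z)\cdot w .
\]
We have
$\widehat{\pi(\mu)g}(\eta+\theta)=e^{-2\pi iy\cdot\theta}\hat g(\theta)$.
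Translating the variable in \eqref{weak} by $z$ and then inserting
Lemma~\ref{waves}, we obtain
\begin{align*}
|K(\lambda,\mu)|
&=\Big|\int_{\rdd}\sigma(z+w)\,e^{2\pi iR_z(w)}\,G(w)\,e^{-2\pi i\zeta\cdot w}\,dw\Big|\\
&\le\int_{\rdd}\big|\widehat{F_{z,\omega}}(\zeta-\omega)\big|\,d\omega ,
\end{align*}
where $F_{z,\omega}(w)=b_\omega(z+w)\,e^{2\pi iR_z(w)}\,G(w)$.

Uniformly in $z$, we have
$|\nabla R_z(w)|=|\nabla\Phi(z+w)-\nabla\Phi(z)|\lesssim|w|$, and each higher
derivative of $R_z$ is bounded. Since $R_z$ is real, it follows that
$|\partial^\alpha e^{2\pi iR_z(w)}|\lesssim\la w\ra^{|\alpha|}$. The product rule
and Lemma~\ref{waves} give
\begin{equation}\label{leibniz}
\sum_{|\alpha|\le k}\|\partial^\alpha F_{z,\omega}\|_1
\lesssim h_\sigma(\omega)\sum_{|\alpha|+|\beta|\le k}\|w^\alpha\partial^\beta G\|_1
\lesssim h_\sigma(\omega).
\end{equation}
By \eqref{parts},
$|\widehat{F_{z,\omega}}(\zeta-\omega)|\lesssim
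h_\sigma(\omega)\la\zeta-\omega\ra^{-k}$, and \eqref{conv} follows.

(b) Take $k>s+2d$. As
$\la\omega\ra^{-s}\lesssim\la\zeta\ra^{-s}\la\zeta-\omega\ra^{s}$, part (a) gives
$|K(\lambda,\mu)|\lesssim\|\sigma\|_{M^\infty_{1\otimes v_s}}\la\zeta\ra^{-s}$.
Write $\zeta=(\zeta_1,\zeta_2)$. Then $\lambda-Q(z)=(0,\zeta_1)$ and
$\mu-P(z)=(\zeta_2,0)$. Since $Q=\chi\circ P$ and $\chi$ is Lipschitz,
\[
|\lambda-\chi(\mu)|\le|\lambda-Q(z)|+|\chi(P(z))-\chi(\mu)|\lesssim|\zeta| .
\]
This proves \eqref{power}.
\end{proof}

\section{Modified Gabor multipliers}

Following \cite{CGN}, we round $\chi$ to the lattice $\Lambda=A\mathbb Z^{2d}$ by
setting $\chi'(z)=A\lfloor A^{-1}\chi(z)\rfloor$, with integer parts taken in
each coordinate. The difference $\chi'-\chi$ is bounded and $\chi$ is
bi-Lipschitz, so
\[
\la z-w\ra\lesssim\la\chi'(z)-\chi'(w)\ra\lesssim\la z-w\ra,\qquad z,w\in\rdd .
\]
By the upper bound, $m\circ\chi'$ is $v_r$-moderate whenever $m$ is. By the lower
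bound, the fibres of $\chi':\Lambda\to\Lambda$ have bounded diameter. Hence each
has at most $n$ elements, for some fixed $n$.

For $\ba\in\ell^\infty(\Lambda)$ and $g\in\cS(\rd)$, the modified Gabor multiplier
is
\[
M_{\ba}f=\sum_{\mu\in\Lambda}\ba(\mu)\,\la f,\pi(\mu)g\ra\,\pi(\chi'(\mu))g .
\]
For $f\in\cS'$ the coefficients grow at most polynomially, so the series
converges absolutely against every Schwartz function. For $f\in\cS$ they decay
rapidly, and the series converges in $\cS$. We define numbers $c_{\nu,\mu}$ of
modulus one by
\[
\pi(\chi'(\mu)+\nu)=c_{\nu,\mu}\,\pi(\nu)\pi(\chi'(\mu)),\qquad\nu,\mu\in\Lambda .
\]

\begin{lemma}\label{diagonal}
Let $m$ be $v_r$-moderate and $1\le p\le\infty$. Then
\[
\|\pi(\nu)M_{\ba}\|_{M^p_{m\circ\chi'}\to M^p_m}\lesssim\la\nu\ra^r\|\ba\|_\infty,
\qquad\nu\in\Lambda,
\]
and $\pi(\nu)M_{\ba}$ maps $\cM^\infty_{m\circ\chi'}$ into $\cM^\infty_m$.
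\end{lemma}

\begin{proof}
We have $\pi(\nu)M_{\ba}=D_gBC_g$, where
\[
(B\gamma)_\lambda=\sum_{\mu:\ \chi'(\mu)+\nu=\lambda}
\overline{c_{\nu,\mu}}\;\ba(\mu)\,\gamma_\mu .
\]
Each of these sums has at most $n$ terms. Each $\mu$ occurs in exactly one of
them, and there $m(\lambda)\lesssim\la\nu\ra^rm(\chi'(\mu))$. Thus
$B:\ell^p_{m\circ\chi'}\to\ell^p_m$ has norm
$\lesssim n\la\nu\ra^r\|\ba\|_\infty$, and Section~2(iii) gives the estimate. The
last assertion holds because $\pi(\nu)M_{\ba}$ preserves $\cS(\rd)$.
\end{proof}

\section{Approximation by Gabor multipliers}

We can now prove \cite[Theorem~5.4]{CGN} in full.

\begin{theorem}\label{main}
Let $g\in\cS(\rd)$ be such that $\cG(g,\Lambda)$ is a Parseval frame. Let $T$ be
given by \eqref{fio} with a tame phase, and set
\[
\ba_\nu(\mu)=c_{\nu,\mu}\,\la T\pi(\mu)g,\pi(\chi'(\mu)+\nu)g\ra,
\qquad\nu,\mu\in\Lambda .
\]
Assume one of the following:
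\begin{itemize}
\item[(i)] $\sigma\in W^\infty_{2N}(\rdd)$ with $N>d$, in which case we put $s=2N$;
\item[(ii)] $\sigma\in M^\infty_{1\otimes v_s}(\rdd)$ with $s>2d$.
\end{itemize}
Let $0\le r<s-2d$ and let $m$ be $v_r$-moderate. Then
\[
T=\sum_{\nu\in\Lambda}\pi(\nu)M_{\ba_\nu}
\]
with absolute convergence in $\cL(M^p_{m\circ\chi'},M^p_m)$ for $1\le p<\infty$
and in $\cL(\cM^\infty_{m\circ\chi'},\cM^\infty_m)$. In each of these operator
norms,
\begin{equation}\label{error}
\Big\|T-\sum_{|\nu|\le L}\pi(\nu)M_{\ba_\nu}\Big\|\lesssim L^{r+2d-s},
\qquad L>0 .
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{sobolev}, (i) is a special case of (ii). Since $\chi'-\chi$ is bounded,
\eqref{power} gives $\|\ba_\nu\|_\infty\lesssim\la\nu\ra^{-s}$. By
Lemma~\ref{diagonal}, in each of the stated norms,
\[
\sum_{|\nu|>L}\|\pi(\nu)M_{\ba_\nu}\|
\lesssim\sum_{|\nu|>L}\la\nu\ra^{r-s}\lesssim L^{r+2d-s}.
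\]
So the series converges absolutely at the required rate, and it remains to
identify its sum.

Let $f,\psi\in\cS(\rd)$. As $s>2d$, Lemma~\ref{waves} shows that $\sigma$ is
bounded, whence $|\la Tf,\psi\ra|\le\|\sigma\|_\infty\|\hat f\|_1\|\psi\|_1$. The
expansions \eqref{expansion} of $f$ and $\psi$ have summable coefficients, and
time-frequency shifts preserve the norms $\|\hat f\|_1$ and $\|\psi\|_1$. We may
therefore insert both expansions and obtain an absolutely convergent double sum.
Substituting $\lambda=\chi'(\mu)+\nu$ in it gives
\[
\la Tf,\psi\ra
=\sum_{\lambda,\mu\in\Lambda}K(\lambda,\mu)\,\la f,\pi(\mu)g\ra\,\la\pi(\lambda)g,\psi\ra
=\sum_{\nu\in\Lambda}\la\pi(\nu)M_{\ba_\nu}f,\psi\ra .
\]
Thus the sum of the series agrees with $T$ on the dense subspace $\cS(\rd)$. It
is the unique bounded extension of $T$, and \eqref{error} follows.
\end{proof}

\section{Further remarks}

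The proof of the approximation theorem is now complete. We close by showing that
Theorem~\ref{decay} also yields the two almost diagonalization theorems of
\cite{CGN}.

\medskip
\emph{Non-smooth windows.} The window enters the constant in \eqref{conv} only
through the middle sum in \eqref{leibniz}. The same proof bounds
$\la T\pi(\mu)g_1,\pi(\lambda)g_2\ra$ for two Schwartz windows, with
$G=\overline{g_2}\otimes\widehat{g_1}$. Let $g_0$ be a Gaussian. For
$|\alpha|+|\beta|\le k$ and $j=1,2$, formula \eqref{inversion} gives
\[
\|t^\alpha\partial^\beta g_j\|_1
\lesssim\int_{\rdd}|V_{g_0}g_j(z)|\,\|t^\alpha\partial^\beta\pi(z)g_0\|_1\,dz
\lesssim\|g_j\|_{M^1_{v_k}},
\]
and the same bound holds for $\|t^\alpha\partial^\beta\widehat{g_j}\|_1$. The
constant in \eqref{conv} is therefore at most
$C\|g_1\|_{M^1_{v_k}}\|g_2\|_{M^1_{v_k}}$. Whenever $h_\sigma*v_{-k}$ is finite,
the Gabor matrix and the bound \eqref{conv} extend by density to
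$g\in M^1_{v_k}$.

In particular, \eqref{power} holds for $g\in M^1_{v_k}$ if $k>s+2d$. This contains
\cite[Theorem~3.3]{CGN}, where $2N>s+2d$ and
$g\in M^1_{v_{4N}\otimes v_{4N}}\subset M^1_{v_{2N}}$.

\medskip
\emph{Weighted Sj\"ostrand classes.} Let $m$ be $v_s$-moderate, let
$\sigma\in M^{\infty,1}_{1\otimes m}(\rdd)$, and take an integer $k>s+2d$. The
function $H=h_\sigma*v_{-k}$ in \eqref{conv} varies by at most a fixed factor on
each unit cube, because $v_{-k}$ does. Consequently
\[
\sum_{j\in\mathbb Z^{2d}}m(j)\sup_{j+[0,1]^{2d}}H
\lesssim\|Hm\|_1\lesssim\|v_{s-k}\|_1\,\|h_\sigma m\|_1
\lesssim\|\sigma\|_{M^{\infty,1}_{1\otimes m}} .
\]
The left side is the norm of $H$ in the amalgam space $W(L^1_m)$. The proof of
\eqref{conv} did not use the determinant condition on $\Phi$. Together with the
preceding remark on windows, this proves \cite[Theorem~3.2]{CGN}.

\end{document}
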